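# Arbitrarily soft ring exchange in the two-dimensional Wigner glass and its consequences for ferromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiparticle exchange among two-dimensional electrons with unscreened Coulomb interactions, in the field of randomly placed remote donors. In a clean Wigner crystal every exchange frequency falls as $\exp(-\mathrm{const}\times r_s^{1/2})$, and three-particle exchange makes the dilute system a saturated ferromagnet. We prove, uniformly in the size of the system, that for every donor concentration and setback the distribution of tunneling actions extends down to zero. The mean tunneling factor is at least $\exp[-Cr_s^{2/5}(\ln r_s)^{1/5}]$. When the donors supply all the carriers, a finite fraction of the electrons form pairs whose two-particle action is arbitrarily small, while all exchanges with other electrons face a fixed barrier. The bound for two-particle exchange then improves to $\exp(-Cr_s^{4/11})$. In the ring exchange Hamiltonian these pairs lock into singlets, so that the magnetization stays below saturation as $r_s\to\infty$, however weak the disorder.

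## I. INTRODUCTION

Dilute electron layers in semiconductor heterostructures and in atomically thin materials can freeze into a solid.$^{1}$ Charged impurities are always present in such devices, and they turn the Wigner crystal into a glass.$^{2,3}$ The spins of either solid interact through tunneling processes that permute the electrons.$^{4}$ Since the tunneling amplitudes depend exponentially on the local structure, the magnetism of the glass is sensitive to the low end of the distribution of tunneling actions. In this paper we show that this distribution reaches zero, and we bound its weight there from below.

### A. Exchange in the crystal and in the glass

The exchange frequencies of the clean crystal have been computed by instanton methods$^{5-8}$ and by path integral Monte Carlo.$^{9}$ The $n$-particle frequency is governed by $\exp(-r_s^{1/2}\tilde S_n)$, where $r_s$ is the interparticle distance in units of the effective Bohr radius $a_B$. Voelker and Chakravarty$^{8}$ obtained $\tilde S_2=1.644$, $\tilde S_3=1.526$ and $\tilde S_4=1.662$. Three-particle exchange therefore prevails at large $r_s$, and it favors full polarization.

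The same authors sampled the actions of the glass in systems of 48 electrons, with one donor per eight electrons, and found roughly normal distributions. At $r_s=30$ the mean frequencies rose by up to a factor of three when the setback $d$ was about half the lattice constant $a$. They hardly changed for $d\gtrsim a$. At small $d/a$ disorder favored two-particle exchange.

Later work has treated mobile defects$^{10}$ and Berry curvature.$^{1}$ As far as we know, Ref. 8 remains the only calculation of the distribution in the glass. Sampling of this kind cannot determine the tail of the distribution, which controls the mean frequency at large $r_s$. Nor can it decide whether two-particle exchange dominates anywhere in a large, weakly disordered sample.

We approach both questions through rare donor configurations, in the spirit of Lifshitz.$^{11}$ The difficulty is that the classical ground state is unknown, and all of its electrons act on a rare region through a $1/r$ potential. We control their effect by potential theory, without assuming crystalline order or linear screening.

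### B. The Model

We use the model of Ref. 8, with open boundaries. Lengths are measured in units of $d$ and energies in units of $e^2/\epsilon d$. For a charge distribution $f$ in the plane, and a point $Y=(y,t)$ at height $t$ above the planar point $y$, write

$$U[f](Y)=\int\frac{f(y')\,d^2y'}{|Y-y'|},\qquad p_z(y)=\frac{z}{2\pi(z^2+|y|^2)^{3/2}}. \tag{1}$$

The Poisson kernel $p_z$ has unit mass, and $U[p_z](y,t)=[(z+|t|)^2+|y|^2]^{-1/2}$. A donor at unit height thus acts on the electrons exactly as the in-plane charge $p_1$ does.

The sample $\Lambda$ is a square of side $L$, divided into unit cells. The lateral donor positions $s_\alpha\in\Lambda$ form a Poisson process of density $\nu>0$. Any remaining positive charge is a uniform background of density $\beta\ge0$. The potential energy of a configuration $X=(r_1,\dots,r_N)$ is

$$V(X)=\sum_{i<j}\frac1{|r_i-r_j|}-\sum_iU[b](r_i),\qquad b(y)=\beta\,1_\Lambda(y)+\sum_\alpha p_1(y-s_\alpha). \tag{2}$$

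The system is neutral up to rounding, $N=\lceil\int b\,\rceil$. If $n_s$ is the carrier density and $x$ the number of donors per carrier, then $\nu=xn_sd^2$ and $\beta=(1-x)n_sd^2$. Weak disorder means large $d/a$. The case $\beta=0$ is the one in which the donors supply all the carriers.

The minimum $V_0$ of $V$ is attained. Indeed, as long as the system has a net positive charge, a further electron placed far away lowers the energy, so a minimizing sequence cannot lose electrons to infinity. The same holds if one electron is held fixed. We denote by $\bar X$ any minimizer.

## II. THE EXCHANGE ACTIONS

The action of a permutation $P$ is

$$S(P)=\inf\int_{\bar X}^{P\bar X}\sqrt{2(V-V_0)}\;|dX|, \tag{3}$$

where the infimum is over paths on which all $N$ electrons may move. The exchange frequency has the semiclassical form

$$J_P=A_P\,e^{-S(P)/h},\qquad h^{-1}=(d/a_B)^{1/2}=(\pi n_sd^2)^{1/4}\,r_s^{1/2}. \tag{4}$$

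The action of Ref. 8 is $\tilde S=(\pi n_sd^2)^{1/4}S$. As in that work, we vary $r_s$ at fixed $x$ and $d/a$, and neighbors are defined by a Delaunay triangulation of $\bar X$. A *ring* is a cyclic permutation along edges of the triangulation.

A quantity "per electron" will mean its disorder average divided by the average of $N$. The following two statements are proved in Sec. IV. They hold for all sufficiently large $L$, with constants independent of $L$.

**(i)** Let $F_n(\sigma)$ be the fraction of electrons for which every ring of at most $n$ particles through that electron has $S\le\sigma$. For every $\nu>0$, $\beta\ge0$ and $n\ge2$, and all small $\sigma$,

$$F_n(\sigma)\ge\exp\left[-C_{\nu,\beta,n}\,\sigma^{-4}\ln(1/\sigma)\right]. \tag{5}$$

**(ii)** There are absolute positive constants $S_*$, $c_0$ and $\sigma_0<S_*/2$ with the following property. Call two mutual nearest neighbors a *$\sigma$-pair* if their transposition has $S\le\sigma$, while every permutation that does not map the pair onto itself has $S\ge S_*$. For every $\nu>0$, $\sigma\le\sigma_0$ and $\beta\le c_0\sigma^{4/3}$, the number of $\sigma$-pairs per electron obeys

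$$F_{\rm pair}(\sigma)\ge\exp\left(-C_\nu\,\sigma^{-8/3}\right). \tag{6}$$

For $x=1$, statement (ii) applies at every $d/a$ and for arbitrarily small $\sigma$. For $x<1$ it applies with $\sigma=\sigma_0$ once $d/a$ is small enough.

Now let $K_n$ be the sum of $e^{-S/h}$ per electron, taken over edges ($n=2$), triangles ($n=3$), or boundaries of two adjacent triangles ($n=4$). Apart from normalization and algebraic prefactors, these are the averages studied in Ref. 8. A planar triangulation has at most $3N$ rings of each kind, so $K_n\le3$. In the other direction, $K_n\ge\frac14F_4(\sigma)e^{-\sigma/h}$ and $K_2\ge F_{\rm pair}(\sigma)e^{-\sigma/h}$. Choosing $\sigma^5=h\ln(1/h)$ and $\sigma=h^{3/11}$, respectively, we find at large $r_s$

$$K_n\ge\exp\left[-Cr_s^{2/5}(\ln r_s)^{1/5}\right]\quad(0<x\le1),\qquad K_2\ge\exp\left(-Cr_s^{4/11}\right)\quad(x=1), \tag{7}$$

where $C$ depends on $x$ and $d/a$. The two-sided bounds fix the leading asymptotics of the enhancement over the clean value $K_n^{(0)}$:

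$$K_n/K_n^{(0)}=\exp\left\{[\tilde S_n+o(1)]\,r_s^{1/2}\right\}. \tag{8}$$

Here $L\to\infty$ is taken first. The rate does not depend on $x$ or $d/a$.

## III. ELECTROSTATIC TECHNIQUES

From here on, $C$ and $c$ denote positive absolute constants unless stated otherwise. We use two standard identities for the potential $U=U[f]$ of a signed planar charge. The first is Poisson's formula,

$$U(y,t)=\int p_{|t|}(y-y')\,U(y')\,d^2y'. \tag{9}$$

The second is Newton's theorem. If $\langle U\rangle_{y,z}$ is the mean over the sphere of radius $z$ about a planar point $y$, then

$$U(y)-\langle U\rangle_{y,z}=\int\Big(\frac1{|y-y'|}-\frac1z\Big)_+f(y')\,d^2y'. \tag{10}$$

The kernel in Eq. (10) has integral $\pi z$.

### A. Stability of a Single Electron

Let $W(Y)=\sum_j|Y-r_j|^{-1}-U[b](Y)$, and let $W_i$ be the same expression without electron $i$. We call electron $i$ *stable* if $W_i(y)\ge W_i(r_i)$ at all planar points $y$. Every electron of $\bar X$ is stable. By Eq. (9), the inequality extends to all points of space. If $\mu$ is the largest value of $W_i(r_i)$ among the stable electrons, it follows that

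$$W\ge\mu\quad\text{everywhere}. \tag{11}$$

Applying Eq. (10) to $W_i$ at a stable electron gives

$$\sum_{j\ne i}\Big(\frac1{|r_i-r_j|}-\frac1z\Big)_+\le\int\Big(\frac1{|r_i-y|}-\frac1z\Big)_+b(y)\,d^2y. \tag{12}$$

This is a form of Lieb's separation argument, which Petrache and Serfaty extended to Riesz interactions.$^{12}$ Suppose that $b\le\lambda_i^2$ within distance $1/(2\lambda_i)$ of $r_i$. The choice $z=1/(2\lambda_i)$ gives $|r_i-r_j|^{-1}\le(2+\pi/2)\lambda_i$, and hence

$$|r_i-r_j|>1/(4\lambda_i)\qquad(j\ne i). \tag{13}$$

Add to $W_i-W_i(r_i)$ the potential of the part of $b$ that lies within $1/(4\lambda_i)$ of $r_i$. The sum is harmonic and nonnegative in the ball of that radius, and is at most $\pi\lambda_i/2$ at its center. Let $B_i$ be the concentric ball of radius $1/(8\lambda_i)$. Harnack's inequality, whose constant at half the radius is 6, yields

$$W_i\le W_i(r_i)+3\pi\lambda_i\ \text{ in }B_i,\qquad W\le W_i(r_i)+18\lambda_i\ \text{ on }\partial B_i. \tag{14}$$

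### B. The Role of Neutrality

We also need an upper bound on $W$ far from any electron. The ordinary maximum principle would involve the largest $\lambda_i$ in the sample, which diverges with $L$. We remove this dependence with a slowly growing comparison function.

Fix a cell center $o$ at distance at least $L/4$ from the boundary, and take it as the origin. For a radius $R\le L/16$, call a cell *exterior* if its center is at least $R$ from $o$. Let $b_{\rm ext}$ be the part of $b$ due to the donors in exterior cells. With $z_\alpha=(1+|s_\alpha|^2)^{1/2}$, define

$$b_1=\frac13\sum_{\alpha\ \rm exterior}\frac{p_{z_\alpha}}{z_\alpha},\qquad\Phi(Y)=U[b_1](0)-U[b_1](Y)\ge0. \tag{15}$$

Since $1+|y-s_\alpha|^2\le2(z_\alpha^2+|y|^2)$ and $2^{3/2}<3$, we have $b_1\le b_{\rm ext}$.

Let $w$ be the potential of some set of electrons together with a bounded background $b'\ge b_{\rm ext}$. Suppose that the number of these electrons is at least $\int b'$, and surround each by a ball $B_i$. The function $w+U[b_1]$ is subharmonic outside the balls and tends to zero at infinity. It is positive somewhere outside the balls, because its spherical means at large radius are positive. Its maximum therefore lies on one of the spheres:

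$$w-\Phi\le\max_i\max_{\partial B_i}(w-\Phi)\quad\text{outside the balls}. \tag{16}$$

This is a version of the classical domination principle.$^{13}$

In Appendix A we construct constants $M(\nu)$ and $R_0(\nu)$ and, for each $R\ge R_0$, an event $\mathcal E_R$ that involves only exterior cells. It satisfies

$$\mathrm{Prob}(\mathcal E_R)\ge e^{-C_\nu R^2}. \tag{17}$$

On this event

$$b_{\rm ext}(y)\le CM/R\quad(|y|\le R/2),\qquad\Phi(Y)\le CM|Y|/R. \tag{18}$$

There is also a function $\lambda(y)\ge1$, with $\lambda(y)^2\le C[M+\ln(2+|y|/R)]$, such that within unit distance of any planar point $y$

$$b_{\rm ext}+2\le\lambda(y)^2,\qquad\text{and}\quad\Phi\ge18\lambda(y)\ \text{ if }|y|\ge R/4. \tag{19}$$

Thus $\Phi$ cancels the term $18\lambda$ in Eq. (14) for all distant electrons.

### C. The Isolated Double Donor

Consider two coincident donors and any number $k\ge2$ of electrons, with no other charges. The energy is

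$$E=\sum_{i<j}\frac1{|r_i-r_j|}-\sum_i\frac2{\sqrt{1+|r_i|^2}}. \tag{20}$$

Such classical planar atoms have been studied numerically.$^{14}$ Two electrons at opposite points of the circle of radius $1/\sqrt3$ have energy $E_2=-3\sqrt3/2$. We call this an *ideal pair*. It rotates freely, and a half turn exchanges its electrons.

Order the electrons by distance from the origin, and put $u_i=(2/\sqrt3)(1+|r_i|^2)^{-1/2}$, with $u_3=0$ if $k=2$. Appendix B shows that

$$E-E_2\ge c\Big[(u_1-1)^2+(u_2-1)^2+u_3^3+\Big|\sum_iu_i^3r_i\Big|^2\Big]. \tag{21}$$

The double donor therefore binds exactly two classical electrons.

## IV. RESULTS

### A. Donor Clusters

We first prove Eq. (5). A cluster of donors compresses the electrons beneath it, and the action scales as the square root of their spacing. In this subsection constants may depend on $\nu$, $\beta$ and $n$.

Take $R=R_0$ and assume $\mathcal E_R$. Suppose that the central cell holds a large number $Z$ of donors, and that the other interior cells are empty. This has probability at least $e^{-CZ\ln Z}$.

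We may use $\lambda_i=Z^{1/2}+\lambda(r_i)$ in Eq. (14). By Eq. (19), $W-\Phi\le\mu+CZ^{1/2}$ on every sphere $\partial B_i$. Using Eqs. (16) and (18) outside the balls and Eq. (14) inside them, we obtain

$$\mu\le W(Y)\le\mu+CZ^{1/2}+\sum_{j:\,|Y-r_j|<Z^{-1/2}}\frac1{|Y-r_j|}\qquad(|Y|\le3). \tag{22}$$

Suppose that a disc of radius $2z$ about a point $|y|\le2$ contains no electron, where $Z^{-1/2}\le z\le1$. Since $b\ge cZ$ within distance 3 of the origin, Eqs. (10) and (22) give

$$cZz\le\langle W\rangle_{y,z}-W(y)\le CZ^{1/2}. \tag{23}$$

Every disc of radius $CZ^{-1/2}$ in this region thus contains an electron. In particular the central cell is occupied. The nearby Voronoi cells and Delaunay edges have size at most $CZ^{-1/2}$. By Eq. (13), the nearby electrons are also separated by at least $cZ^{-1/2}$.

Consider a ring of at most $n$ electrons that passes through an electron of the central cell. Move its members simultaneously along straight lines to their destinations, with parameter $0\le\tau\le1$, and hold all other electrons fixed. Equation (22) bounds the potential of the fixed charges along the way. At the start, Eqs. (11) and (14) give $W_i(r_i)\ge\mu-CZ^{1/2}$. The unknown $\mu$ cancels in the difference, and

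$$V(\tau)-V_0\le CZ^{1/2}+\sum_l\frac1{|e_l+\tau e'_l|}. \tag{24}$$

Here $e_l+\tau e'_l$ is the separation of two moving electrons, or of a moving electron and a fixed one within $Z^{-1/2}$ of its path. By Eq. (13), the number of terms is bounded and $|e_l|\ge cZ^{-1/2}$.

For any vectors $e$ and $e'$ we have $\int_0^1|e+\tau e'|^{-1/2}d\tau\le C|e|^{-1/2}$, even if the line passes through zero. The path has length at most $CZ^{-1/2}$, so

$$S\le CZ^{-1/4}. \tag{25}$$

Choose $Z=\lceil(C/\sigma)^4\rceil$ and sum the probability over the allowed centers $o$, of which there are at least $cL^2$. This proves Eq. (5).

### B. A Double Donor in a Void

Compression softens all rings together. To single out two-particle exchange, we place a double donor in a region free of other donors.

Let $\eta$ be smaller than a suitable absolute constant, let $\ell=1/\eta$, and assume $\beta\le\eta^2/2$. Take $R=C_\nu\ell^2$ with $C_\nu$ large, and assume $\mathcal E_R$. By Eq. (18), the background $b'=\beta1_\Lambda+b_{\rm ext}$ is at most $\eta^2$ within $R/2$ of $o$, and $\Phi(Y)\le\eta^2|Y-o|$.

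Suppose that the interior cells contain exactly two donors, both within $\eta^3$ of a point $s$ with $|s-o|\le\ell/2$. We choose $s$ in Sec. IV D. From now on coordinates are measured from $s$. Write $b=b_c+b'$, where $b_c$ belongs to the two central donors, so that in the plane $U[b_c](y)=2(1+|y|^2)^{-1/2}+O(\eta^3)$.

Call a configuration *admissible* if all electrons are stable, except possibly one with $|r|\le2$. Its *core* consists of the $N_c$ electrons with $|r|\le\ell$. We will show that every admissible configuration has $2\le N_c\le C$ and

$$V-V_0\ge E({\rm core})-E_2-C\eta. \tag{26}$$

*Upper bound on the occupation.* Suppose that $k\ge2$ electrons lie within $8\ell$ of the origin. Let $i$ be the outermost stable one, and let $\rho=\max(|r_i|,2)$. All $k$ electrons are within $2\rho$ of $r_i$. Equation (12) with $z=4\rho$ gives

$$\frac{k-1}{4\rho}\le\frac C\rho+4\pi\rho\eta^2.$$

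Since $\rho\le8\ell$, we have $k\le C$.

*Lower bound on the occupation.* Let $w$ be the potential of $b'$ and of the electrons outside the core, all of which are stable. If $N_c\le2$, their number is at least $\int b'$, and Eq. (16) applies. Use $\lambda_i=2\eta$ for those within $R/4$ of $o$, and the values in Eq. (19) for the others. On each sphere $w\le W+U[b_c]\le W+C\eta$, so that $w-\Phi\le\mu+C\eta$ there. Hence

$$w(y)\le\mu+C\eta\qquad(|y|\le2,\ N_c\le2). \tag{27}$$

If $N_c\le1$, choose $y$ on the unit circle at distance at least 1 from the core electron, if there is one. Then $W(y)\le\mu+1-\sqrt2+C\eta$, which contradicts Eq. (11). Thus $N_c\ge2$.

*The potential of the distant charges.* Let $v$ be the potential of the electrons and of the part of $b'$ beyond $8\ell$. It is harmonic in the ball of that radius. The part of $b'$ within $8\ell$ has potential $O(\eta)$ everywhere.

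For $|Y|\le4\ell$, average Eq. (11) over the sphere of radius $3\ell$ about $Y$. Each electron within $8\ell$ contributes at most $\eta/3$, so

$$v(Y)\ge\mu-C\eta\qquad(|Y|\le4\ell). \tag{28}$$

Now let $i$ be the outermost stable electron of the core, and again put $\rho=\max(|r_i|,2)$. From $W_i(r_i)\le\mu$ we get $v(r_i)\le\mu+C/\rho$. Harnack's inequality and the gradient estimate for the positive harmonic function $v-\mu+C\eta$ then give $|\nabla v|\le C/(\rho\ell)$ for $|Y|\le2\ell$. Therefore $v=v(0)+O(\eta)$ in the disc of radius $\rho$, which contains the whole core. It follows that

$$w\ge v(0)-C\eta\ \text{ at the core electrons},\qquad w=v(0)+O(\eta)\ \text{ for }|y|\le2. \tag{29}$$

We also have $\langle w\rangle_{0,\ell}=v(0)+O(\eta)$.

*Comparison with an ideal pair.* Keep the electrons outside the core fixed. By Eq. (29), the terms of $V$ that involve the core add up to at least $E({\rm core})+N_cv(0)-C\eta$.

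Replace the core by an ideal pair and $N_c-2$ independently placed electrons. To place each of these, choose a point $(y,t)$ uniformly on the sphere of radius $\ell$, and then a planar point with density $p_{|t|}(\,\cdot-y)$. By Eqs. (9) and (10), such an electron has mean energy $\langle w\rangle_{0,\ell}$ in the potential $w$. Its mean repulsion with any other electron is at most $\eta$, and its interaction with $b_c$ is negative. The new terms thus have mean at most $E_2+N_cv(0)+C\eta$. No configuration has energy below $V_0$, and Eq. (26) follows.

Apply this to $\bar X$, for which the left side of Eq. (26) vanishes. Write the two innermost electrons as $r_{1,2}=m\pm\xi$. Equation (21) gives

$$|\xi|=3^{-1/2}+O(\eta^{1/2}),\qquad|m|\le C\eta^{1/2},\qquad|r_j|\ge c\eta^{-1/3}\quad(j\ge3). \tag{30}$$

For the bound on $m$ we used that each other core electron contributes $u_j^3|r_j|\le C\eta^{2/3}$ to the last sum in Eq. (21). The true ground state thus contains a nearly ideal pair of mutual nearest neighbors.

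### C. The Barrier against Other Exchanges

Take any configuration with an electron in the annulus $1\le|r|\le2$. Hold that electron fixed and minimize over all the others. This does not raise $V$, and the result is admissible. The fixed electron has $0.51<u<0.82$, so the right side of Eq. (21) exceeds an absolute constant, whatever its rank. For small $\eta$, Eq. (26) gives $V-V_0\ge c_1$ with an absolute constant $c_1>0$.

If $P$ does not map the pair onto itself, Eq. (30) shows that one of its electrons must cross this annulus. Therefore

$$S(P)\ge S_*:=\sqrt{2c_1}. \tag{31}$$

This holds for every path, however many electrons take part.

### D. The Two-Particle Action

To obtain the exponent in Eq. (6), we sharpen Eq. (30) by choosing $s$ favorably.

*Smoothness of the surroundings.* By convexity, the potential of the pair at a point $r$ is at least $2(|r-m|^2+|\xi|^2)^{-1/2}$. Since $|\xi|^2<1/2$, we have for large $|r|$

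$$\frac1{|r-r_1|}+\frac1{|r-r_2|}-\frac2{\sqrt{1+|r|^2}}\ge\frac c{|r|^3}-\frac{C|m|}{|r|^2}. \tag{32}$$

If the core of $\bar X$ contains a third electron $j$, then Eqs. (30) and (32), together with $W_j(r_j)\le\mu$, give $v(r_j)\le\mu+C\eta$. If it does not, Eq. (27) gives the same bound on $v(0)$. In either case, Eq. (28) and Harnack's inequality show that $v=\mu+O(\eta)$ for $|Y|\le3\ell$.

Let $w_e$ be the potential of all charges other than the pair and its two donors. Decompose it as

$$w_e(Y)=w_0(Y)+{\sum_j}'\frac1{|Y-r_j|},\qquad w_0=v-U[b'1_{|y|\le8\ell}].$$

The primed sum runs over the boundedly many electrons $j\ge3$ within $8\ell$. In that disc $|\nabla^kb'|\le C_k\eta^2R^{-k}$, and in particular $b'=b'(0)+O(\eta^3)$.

Rescale lengths by $\ell$. Then $(v-\mu)/\eta$ is a bounded harmonic function, and $(v-w_0)/\eta$ is the potential of a surface charge with bounded derivatives. Such a potential is smooth up to the plane from above, away from the rim of the disc. Consequently

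$$|\nabla w_0|\le C\eta^2,\qquad|\nabla^2w_0|\le C\eta^3\qquad(|Y|\le2\ell,\ t\ge0), \tag{33}$$

where $\nabla^2$ denotes all second derivatives. Gauss's law gives $\partial_tw_0(y,0^+)=2\pi b'(y)$, so that

$$w_0(y,1)-w_0(y,0)=2\pi b'(0)+O(\eta^3)\qquad(|y|\le\ell). \tag{34}$$

*The position of the double donor.* Define $\Omega=V_0+\int b_c\,U[b']$. The added term does not depend on the electrons. For given exterior donors, choose $s$ in the disc $|s-o|\le\ell/2$ so as to minimize the value $\Omega(s)$ that $\Omega$ takes when both central donors sit exactly at $s$.

Grouping the terms of Eq. (2) and using Eq. (9), we find for the actual donors

$$\Omega=V_e+E(r_1,r_2)+w_e(r_1)+w_e(r_2)-2w_e(0,1)+O(\eta^3). \tag{35}$$

Here $V_e$ is the energy of the electrons $j\ge3$ in the background $b'$. The error accounts for the displacement of the two donors from $s$, since $\nabla w_e$ is bounded near $(0,1)$. The same estimate, applied to the ground state for coincident donors used as a trial configuration, gives $\Omega\le\Omega(s)+C\eta^3$.

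The allowed disc contains a point $s'$ at distance at least $c\ell$ from every electron in the primed sum. Put both donors and an ideal pair at $s'$, and leave the other electrons in place. Each electron in the primed sum has interaction $O(\eta^3)$ with this neutral, inversion-symmetric object. By Eqs. (33) and (34),

$$\Omega(s)\le\Omega(s')\le V_e+E_2-4\pi b'(0)+C\eta^3. \tag{36}$$

On the other hand, Eq. (21) gives $E(r_1,r_2)\ge E_2+c|m|^2$. Insert this and Eqs. (32)–(34) into Eq. (35), and compare with Eq. (36). The result is

$$c|m|^2+c{\sum_j}'|r_j|^{-3}\le C\eta^3+C|m|\Big(\eta^2+{\sum_j}'|r_j|^{-2}\Big).$$

The last term is at most $\frac c2|m|^2+C\eta^4+C\sum_j'|r_j|^{-4}$. All $|r_j|$ are large by Eq. (30), so it can be absorbed, leaving

$$|m|^2+{\sum_j}'|r_j|^{-3}\le C\eta^3. \tag{37}$$

*The exchange path.* Rotate $\xi$ through $\pi$, keeping $m$ and all other electrons fixed. This exchanges the two electrons at constant mutual repulsion. Their attraction to the central donors is $-4(1+|\xi|^2)^{-1/2}+O(|m|^2+\eta^3)$, because the terms linear in $m$ cancel. By Eqs. (33) and (37), their remaining energy is $w_e(m+\xi)+w_e(m-\xi)=2w_e(m)+O(\eta^3)$. Thus $V-V_0\le C\eta^3$ along a path of bounded length, and

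$$S\le C_2\,\eta^{3/2} \tag{38}$$

with an absolute constant $C_2$.

*The probability.* The point $s$ depends only on the exterior donors. Given them, the required interior configuration has probability at least $\frac12(\pi\nu\eta^6)^2e^{-C\nu R^2}$. With Eq. (17), the total is at least $\exp(-C_\nu\eta^{-4})$. Sum over the centers $o$, noting that a given pair arises from at most $C\ell^2$ of them. Setting $\sigma=C_2\eta^{3/2}$ proves Eq. (6). The condition $\beta\le\eta^2/2$ becomes $\beta\le c_0\sigma^{4/3}$.

## V. MAGNETISM

The spins are conventionally described by the ring exchange Hamiltonian$^{4,8}$

$$H=\sum_P(-1)^{n_P}J_P\,(P+P^{-1}), \tag{39}$$

where $P$ is a cyclic permutation of $n_P$ spins. We keep all cycles up to an arbitrary fixed number of particles and an arbitrary fixed diameter, both at least 2. We take $J_P$ from Eq. (4), and assume that the prefactors lie between $h^\gamma$ and $h^{-\gamma}$ for some fixed $\gamma$. The statements of this section concern this model.

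Consider one of the pairs constructed above, with exchange frequency $J$. By Eqs. (13) and (19), the number of other cycles through it is bounded independently of $L$ and $\sigma$. Each has action at least $S_*$, whereas the action of the pair is below $S_*/2$. Hence

$$H=H_{\rm rest}+2JP_{12}+H',\qquad\|H'\|\le\delta J,\qquad\delta={\rm const}\times h^{-2\gamma}e^{-S_*/2h}, \tag{40}$$

where $H_{\rm rest}$ does not act on the pair.

Let $E_{\rm rest}$ be the lowest eigenvalue of $H_{\rm rest}$. A singlet trial state has energy at most $E_{\rm rest}-2J+\delta J$. A state in which the pair is a triplet with probability $\theta$ has energy at least $E_{\rm rest}-2J+4J\theta-\delta J$. In every ground state, therefore, $\theta\le\delta/2$.

Take a ground state of total spin $S_{\rm tot}$ with $S_z=S_{\rm tot}$. It has $N/2-S_{\rm tot}$ down spins, and each singlet contains one of them. For $\beta\le c_0\sigma_0^{4/3}$ and large $r_s$, averaging over the disorder gives

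$$\overline{S_{\rm tot}}\,/\,\overline N\le\tfrac12-c_\nu, \tag{41}$$

with $c_\nu>0$ independent of both $L$ and $r_s$.

Now start from the fully polarized state and put every pair into a singlet. This lowers the energy by at least $(4-2\delta)J$ per pair. For $x=1$ we may take $\sigma=h^{3/11}$, and the cost of full polarization per electron is then at least $\exp(-C_\nu r_s^{4/11})$. At large $r_s$ this exceeds every exchange energy of the clean crystal.

These singlets resemble those of Bhatt and Lee in doped semiconductors,$^{15}$ where each electron is bound to its own donor. Here they also occur for $d\gg a$, where the donor potential is smooth on the scale of the mean electron spacing.

## VI. CONCLUSIONS

At every concentration and setback, remote donors produce a finite density of rings with arbitrarily small action. The mean tunneling factor of the Wigner glass is therefore not exponentially small in $r_s^{1/2}$, and its enhancement over the clean value is given to leading order by Eq. (8). This includes all the concentrations and nonzero setbacks of Ref. 8. The preference for two-particle exchange observed there at small setback has a rigorous counterpart in Eq. (6). When the donors supply all the carriers, Eq. (6) holds at every setback.

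Equations (5)–(7) are lower bounds, and we have not shown that their exponents are optimal. They concern rare regions and large $r_s$, and do not conflict with the moderate enhancements found at $r_s=30$. We have not established the existence of $\sigma$-pairs for $x<1$ at large $d/a$.

The bounds on the actions involve no approximation beyond the model (2). The magnetic conclusions also rely on Eq. (39), which omits simultaneous exchanges of disjoint rings, and on the assumed size of the prefactors. Within that description, any ferromagnetic phase in the range covered by Eq. (41) is only partially polarized. Whether long-range order persists around the singlets remains open.

## APPENDIX A: THE EXTERIOR DONORS

Regard the donors as the restriction to $\Lambda$ of a Poisson process on the whole plane. For $k\ge0$, let shell $k$ consist of the cells whose centers are at a distance in $[2^kR,2^{k+1}R)$ from the origin $o$. Its number of cells $N_k$ is of order $4^kR^2$. Put $q=\nu/(1+\nu)$. For an integer $M$ to be fixed below, the event $\mathcal E_R$ is defined by three conditions:

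1. Each cell of shell 0 holds exactly $M$ donors.
2. Each cell of shell $k\ge1$ holds at most $M+k$ donors.
3. In each shell $k\ge1$, a fraction at least $q/2$ of the cells is occupied.

The first condition has probability at least $e^{-C_{\nu,M}R^2}$. A given cell violates the second with probability at most $e^{7\nu}8^{-M-k}$, which is below $\frac12 8^{-k}$ for large $M$. The second condition therefore has probability at least $\exp(-\sum_kN_k8^{-k})\ge e^{-CR^2}$.

Given these two conditions, the cells remain independent, and each is occupied with probability at least $q$. By Chebyshev's inequality, the third condition fails with probability at most $\sum_k(q^2N_k)^{-1}$. This is below $1/2$ for $R\ge R_0(\nu)$, where we also take $R_0\ge8$. Equation (17) follows.

Put $\kappa(Y)=\log_2[2+\min(|Y|,L)/R]$. Summing $p_1$ over the cells of the sample gives

$$b_{\rm ext}(y)\le C[M+\kappa(y)],\qquad\sum_{\alpha\ \rm exterior}z_\alpha^{-3}\le\frac CR\sum_k(M+k)2^{-k}\le\frac{CM}R. \tag{A1}$$

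From Eq. (15),

$$\Phi(y,t)=\frac13\sum_\alpha\frac1{z_\alpha}\left[\frac1{z_\alpha}-\frac1{\sqrt{(z_\alpha+|t|)^2+|y|^2}}\right]. \tag{A2}$$

The bracket is at most $|Y|/z_\alpha^2$. Also $p_1(y-s_\alpha)\le Cz_\alpha^{-3}$ for $|y|\le R/2$. Together with Eq. (A1), these bounds prove Eq. (18).

The bracket is at least $c/z_\alpha$ when $z_\alpha\le32|Y|$. For $|Y|\ge R/8$, shell 0 thus contributes at least $cM$ to $\Phi$. Each further shell with $2^k\le\min(8|Y|,L/16)/R$ lies in the sample and contributes at least $cq$. There are at least $\kappa(Y)-C$ such shells, so

$$\Phi(Y)\ge c[M+q\kappa(Y)]\qquad(|Y|\ge R/8). \tag{A3}$$

Define $\lambda(y)^2=C[M+\kappa(y)]$, with $C$ large enough for the first inequality in Eq. (19). The bound (A3) is linear in $M$ and $\kappa$, whereas $\lambda$ grows as a square root. The second inequality in Eq. (19) therefore holds for all $\kappa$ once $M=M(\nu)$ is large enough.

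## APPENDIX B: BINDING BY A DOUBLE DONOR

We map the plane to a sphere and bound the repulsion by a tangent line, as in Yudin's method for charges on a sphere.$^{16}$ Stereographic projection sends $r_i$ to the unit vector $\omega_i=(\frac32u_i^2r_i,\ \frac32u_i^2-1)$, and

$$\frac1{|r_i-r_j|}=\frac{3u_iu_j}{2|\omega_i-\omega_j|}.$$

The convex function $(2-2\zeta)^{-1/2}$ lies above its tangent at $\zeta=-1/2$. Hence $|\omega_i-\omega_j|^{-1}\ge3^{-3/2}(\frac72+\omega_i\cdot\omega_j)$. With $Q_l=\sum_iu_i^l$, summing over pairs gives

$$4\sqrt3\,E\ge-12Q_1+\tfrac72Q_1^2-\tfrac92Q_2+\left(\tfrac32Q_3-Q_1\right)^2+\tfrac94\Big|\sum_iu_i^3r_i\Big|^2.$$

Since $4\sqrt3E_2=-18$, this can be rearranged as

$$8\sqrt3\,(E-E_2)\ge\tfrac92\Big|\sum_iu_i^3r_i\Big|^2+\tfrac72(Q_3-2)^2+D, \tag{B1}$$

where $D=(Q_3-3Q_1+4)^2+6Q_3-9Q_2+6$.

To bound $D$, separate the two innermost electrons from the rest. Define

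$$T=\sum_{i=1,2}(u_i-1)^2(u_i+2),\qquad G=\sum_{j\ge3}(3u_j-u_j^3),$$

$$\phi(u)=\frac{3(1+2u)}{2+u},\qquad\psi(u)=\frac{9u-6u^2}{3-u^2}.$$

Then

$$D=(G-T)^2+\sum_{i=1,2}\phi(u_i)(u_i-1)^2(u_i+2)-\sum_{j\ge3}\psi(u_j)(3u_j-u_j^3). \tag{B2}$$

All $u_i$ lie in $[0,2/\sqrt3]$. On this interval $\phi$ is increasing, while $\psi$ increases up to its maximum $\psi(1)=3/2$.

Suppose first that $u_3\ge3/5$. Then $\phi(u_1),\phi(u_2)\ge33/13$ and $G\ge3u_3-u_3^3\ge1.584$. Using $(G-T)^2\ge\frac52(G-T)-\frac{25}{16}$, we find

$$D\ge\frac T{26}+G-\frac{25}{16}\ge\frac T{26}+0.02.$$

Suppose next that $u_3\le3/5$, and evaluate $\phi$ and $\psi$ at $u=u_3$. Using $(G-T)^2\ge2\psi(G-T)-\psi^2$, we find

$$D\ge(\phi-2\psi)T+\psi(G-\psi).$$

On $0\le u\le3/5$ we have $\psi\ge1.8u$ and

$$\phi-2\psi=\frac{3(1-u)(3-3u-2u^2)}{(2+u)(3-u^2)}\ge0.07,\qquad G-\psi\ge\frac{u^2(6-6u+u^3)}{3-u^2}\ge0.8u^2.$$

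In both cases $D\ge c(T+u_3^3)$. Together with Eq. (B1), this proves Eq. (21).
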